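\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\numberwithin{example}{section}

\title[The higher zeros of the partial theta function]{On the signs of the coefficients of the higher zeros\\ of the partial theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeros of the partial theta function have the form $q^{-k}\xi_k(q)$, $k\ge0$, where each $\xi_k$ is a power series with integer coefficients. Sokal proved that the coefficients of $\xi_0$ are positive. His computations suggested that the non-constant coefficients of $\xi_k$ are never positive when $k$ is odd, and that they have no fixed sign when $k\ge2$ is even. We prove both statements for every $k$. For odd $k$ the conclusion holds even for $\xi_k^{2k+2}$, and for even $k$ both signs recur with bounded gaps. For large even $k$ we show that the signs oscillate with period asymptotic to $2k^2$.
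\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}

Throughout, $|q|<1$. We write $(x)_n=(x;q)_n:=\prod_{l=0}^{n-1}(1-q^lx)$, allowing $n=\infty$, and $\qb{n}{r}:=(q)_n/\big((q)_r(q)_{n-r}\big)$, which is taken to be zero unless $0\le r\le n$. The partial theta function and the theta function are
\begin{gather*}
\Theta(x)=\Theta(x;q):=\sum_{n=0}^{\infty}(-1)^nq^{\binom n2}x^n,\\
j(x):=\sum_{n=-\infty}^{\infty}(-1)^nq^{\binom n2}x^n=(1-x)P(x),\qquad P(x):=(q)_\infty(qx)_\infty(q/x)_\infty .
\end{gather*}
For real series in one or more variables, $f\succeq g$ means that $f-g$ has no negative coefficient. Given an integer $k\ge0$, we put
\[
M:=\binom{k+2}{2},\qquad K:=k+\frac32 .
\]

\section{Introduction}

One of the less typical entries in Ramanujan's lost notebook treats the partial theta function as an entire function and factors it over its zeros:
\[
\sum_{n=0}^\infty a^nq^{n^2}=\prod_{n=1}^\infty\Big(1+aq^{2n-1}\big(1+y_1(n)+y_2(n)+\cdots\big)\Big).
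\]
Ramanujan gave $y_1(n)$ and $y_2(n)$ as explicit $q$-series, and the entry was explained by Andrews \cite{A}, \cite[Chapter 13]{AB}. In our normalization, for each $k\ge0$ there is a unique series
\[
\xi_k(q)=\sum_{n=0}^\infty a_k(n)q^n\in1+q\mathbb Z[[q]]
\]
such that $x_k(q):=q^{-k}\xi_k(q)$ is a zero of $\Theta$. We denote its radius of convergence by $R_k$.

These zeros have since appeared in other settings. As $q$ increases from $0$ to $1$ they collide in pairs, with $x_{2m-2}$ meeting $x_{2m-1}$ at the {\em spectral value} $\tilde q_m$ \cite{KS,K1}. The first of these values, $\tilde q_1=0.3092\ldots$, governs the Hardy--Petrovitch--Hutchinson problem on power series whose sections have only real zeros \cite{KLV,KS}, as well as the growth of the positive braid monoids \cite{FG}.

Sokal \cite{S1} proved that
\[
\xi_0(q)=1+q+2q^2+4q^3+9q^4+21q^5+\cdots
\]
has positive coefficients, and more strongly that $1-\xi_0^{-2}\succeq0$. Prellberg \cite{P} then interpreted the coefficients in terms of trees. In his 2011 lectures Sokal \cite{S2} also computed several of the higher zeros. He found that their behaviour depends on the parity of $k$ and left the proof as an open problem. The first two cases show what happens.

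\begin{example}\label{ex:one}
For $k=1$ we have
\[
\xi_1(q)=1-q^3-3q^4-9q^5-23q^6-60q^7-\cdots .
\]
All the later coefficients that Sokal computed are negative, and the next few series of odd index behave in the same way.
\end{example}

\begin{example}\label{ex:two}
For $k=2$ the series begins as though it were positive,
\[
\xi_2(q)=1+q^6+3q^7+9q^8+22q^9+50q^{10}+\cdots,
\]
but $a_2(18)=-192$, and the signs go on to oscillate with a period close to $23$. Sokal attributed this to a double zero of $\Theta$ at $q\approx0.4353\pm0.1230i$. The existence of that double zero was proved by Kostov \cite{K3}.
\end{example}

Kostov \cite{K2} showed that as $k\to\infty$ the first coefficients of $(-1)^kq^{-M}(\xi_k-1)$ stabilize to those of $(q)_\infty^{-3}$. This determines finitely many signs for each $k$. His theorem on the separation of the zeros in modulus \cite{K3} gives lower bounds for $R_k$; see \cite{GK,Sh} for recent work on the complex values of $q$ at which zeros collide. As far as we know, the eventual behaviour of the signs has not been established for any $k\ge1$.

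Here we settle the problem for all $k$. The argument has four steps:
\begin{itemize}
\item[(i)] Complete $\Theta$ to the bilateral series $j$, so that a zero of $\Theta$ is a point at which $j$ equals its own negative tail.
\item[(ii)] Put $x=q^{-k}e^{-u}$, and show that the quotient of the tail by $j$, suitably normalized, has nonnegative coefficients as a series in $u$ and $q$.
\item[(iii)] For odd $k$, solve the resulting equation by iteration.
\item[(iv)] For even $k$, use the modular transformation of $j$ to show that $\xi_k$ has a singularity closer to the origin than its first positive one.
\end{itemize}

Section \ref{sec:prelim} collects the identities and the facts from singularity analysis that we use. In Section \ref{sec:odd} we prove that for odd $k$
\[
a_k(n)=0\quad(0<n<M),\qquad a_k(n)<0\quad(n\ge M),
\]
and that the same holds for the coefficients of $\xi_k^\beta$ when $0<\beta\le2k+2$ (Theorem \ref{thm:odd}). In Section \ref{sec:even} we prove that for every even $k\ge2$, all sufficiently long blocks of consecutive $a_k(n)$ contain both signs (Theorem \ref{thm:even}). In Section \ref{sec:period} we show that for large even $k$ the coefficients oscillate like a single cosine, whose period is asymptotic to $2K^2$ (Theorem \ref{thm:period}). For comparison with Example \ref{ex:two}, we have $2K^2=24.5$ when $k=2$.

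Several of the ingredients come from earlier work. Step (i) underlies the work of Andrews and of Kostov, and the iteration in (iii) is Sokal's method for $\xi_0$. His equation for $\xi_0$ has nonnegative coefficients as a series in $\xi_0$ itself. For $k\ge1$ our equation contains both positive and negative powers of $\xi_k$, and these act in opposite directions. Step (ii) shows that one direction always dominates. It is a relative of the positivity theorems for the truncated Jacobi triple product \cite{AM,WY,Z}, although we do not use those theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial theta function identities}
We need two Eulerian forms. The first goes back to Heine, see \cite[Lemma 2.1]{S1}. The second is due to Schilling and Warnaar \cite{SW}, see also \cite{B}:
\begin{align}
\Theta(x)&=(q)_\infty(x)_\infty\sum_{n=0}^\infty\frac{q^n}{(q)_n(x)_n},\label{eq:heine}\\
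\frac{\Theta(a)-\Theta(b)}{b-a}&=(q)_\infty(aq)_\infty(bq)_\infty\sum_{n=0}^\infty\frac{(abq^n)_nq^n}{(q)_n(aq)_n(bq)_n}.\label{eq:SW}
\end{align}
The definition also gives
\begin{equation}
\Theta(x)=1-x\Theta(qx).\label{eq:shift}
\end{equation}

\begin{lemma}\label{lem:half}
If $0<a\le q<1$, then $\frac12<\Theta(a)<1$.
\end{lemma}
\begin{proof}
Write $a=q^{1/2}b$, so that $0<b<1$. Then $2\Theta(a)-1=\sum_{n\in\mathbb Z}(-1)^nq^{n^2/2}b^{|n|}$ is the value at $b$ of the Poisson integral of
\[
j(q^{1/2}e^{i\phi})=(q)_\infty\big|(q^{1/2}e^{i\phi})_\infty\big|^2>0.
\]
This gives the lower bound, and the upper bound then follows from (\ref{eq:shift}).
\end{proof}

\subsection{The bilateral series and its tail}
The terms of $j(x)$ with $n<0$ sum to $-qx^{-1}\Theta(q^2/x)$. Hence
\begin{equation}
\Theta(x)=j(x)\big(1+T(x)\big),\qquad T(x)=T(x;q):=\frac{q\,\Theta(q^2/x)}{x\,j(x)}.\label{eq:T}
\end{equation}
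By (\ref{eq:heine}),
\begin{equation}
\Phi_k(w):=\frac{\Theta(q^{k+2}w)}{P(w)}=\frac1{(q/w)_\infty}\sum_{n=0}^\infty\frac{q^n}{(q)_n(qw)_{n+k+1}}.\label{eq:Phi}
\end{equation}
Thus $\Phi_k\in\mathbb Z[w,w^{-1}][[q]]$ has nonnegative coefficients, and it converges for $|q|<|w|<|q|^{-1}$. Since $j(q^{-k}\xi)=(-1)^kq^{-\binom{k+1}2}\xi^kj(\xi)$, we have
\begin{gather}
T(q^{-k}\xi)=(-1)^k\frac{q^M\xi^{-k-1}\Phi_k(1/\xi)}{1-\xi},\label{eq:Txi}\\
(-1)^kq^{\binom{k+1}2}\Theta(q^{-k}\xi)=\xi^kP(\xi)\Big(1-\xi+(-1)^kq^M\xi^{-k-1}\Phi_k(1/\xi)\Big).\label{eq:scaled}
\end{gather}
The left-hand side of (\ref{eq:scaled}) is holomorphic for $\xi\in\mathbb C$, $|q|<1$, and it equals $\xi^k(1-\xi)$ at $q=0$. The implicit function theorem therefore gives the series $\xi_k$ and shows that $R_k>0$. We also see that
\begin{equation}
\xi_k=1+(-1)^kq^M+O(q^{M+1}).\label{eq:first}
\end{equation}

We will need a second form of $T$. For $\re t>0$ and $\kappa\in\mathbb C$, define, with the principal logarithm,
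\begin{gather*}
h(t,\kappa):=\frac{t\kappa^2}2-\frac{\pi^2}{2t}+\frac12\log\frac{8\pi}t,\\
Q(t,\kappa):=\sum_{m=0}^\infty\frac{\cos(2m+1)\pi\kappa}{\cos\pi\kappa}\,e^{-2\pi^2m(m+1)/t},\qquad
Y(t,\kappa):=\frac{Q(t,\kappa)}{\Theta(e^{-t(\kappa+1/2)};e^{-t})}.
\end{gather*}
The quotient of cosines is a trigonometric polynomial, of modulus at most $(2m+1)e^{2\pi m|\im\kappa|}$.

\begin{lemma}\label{lem:modular}
If $q=e^{-t}$ and $x=e^{t(\kappa-3/2)}$, then
\begin{equation}
-1/T(x;q)=e^{h(t,\kappa)}\cos(\pi\kappa)\,Y(t,\kappa).\label{eq:modular}
\end{equation}
In particular, $\Theta(x;q)=0$ whenever the right-hand side equals $1$.
\end{lemma}
\begin{proof}
Completing the square and applying Poisson summation gives
\begin{align*}
j(x)&=e^{t(\kappa-1)^2/2}\sum_{n\in\mathbb Z}(-1)^ne^{-t(n-\kappa+1)^2/2}\\
&=-e^{t(\kappa-1)^2/2}\sqrt{\frac{8\pi}t}\sum_{m=0}^\infty e^{-\pi^2(2m+1)^2/(2t)}\cos(2m+1)\pi\kappa .
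\end{align*}
Now use $x/q=e^{t(\kappa-1/2)}$ and $q^2/x=e^{-t(\kappa+1/2)}$ in (\ref{eq:T}).
\end{proof}

\subsection{Singularities and coefficients}
We call $q_0$ a {\em square-root point} of a function if the function has a convergent expansion there in nonnegative powers of $(1-q/q_0)^{1/2}$, and the first power occurs. The next two facts are standard.

\begin{proposition}\cite[Theorem VI.5]{FS}\label{prop:darboux}
Let $\sum c_nq^n$ have radius of convergence $R\in(0,\infty)$ and finitely many singularities $R/\omega_l$ on $|q|=R$. Suppose that at each of them it has a convergent Puiseux expansion in nonnegative powers of $1-\omega_lq/R$. Let $\gamma$ be the least non-integral exponent in these expansions, and let $b_l$ be its coefficient in the $l$th one. Then
\[
c_n=R^{-n}n^{-1-\gamma}\Big(\frac1{\Gamma(-\gamma)}\sum_lb_l\omega_l^n+o(1)\Big).
\]
If all the singularities are square-root points, then $o(1)$ may be replaced by $O(1/n)$.
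\end{proposition}

\begin{proposition}\cite[Theorem VII.3]{FS}\label{prop:schema}
Let $H(s,q)\succeq0$ be nonlinear in $s$, with $H(s,0)=0$. Suppose that $H=s$ and $\partial H/\partial s=1$ at a point $(s_0,\rho)$ with positive coordinates in the interior of the domain of convergence. Suppose also that the power series solution of $s=H(s,q)$ has positive coefficients from some point on. Then this solution has radius of convergence $\rho$, takes the value $s_0$ at $\rho$, has a square-root point there, and has no other singularity on $|q|=\rho$.
\end{proposition}

\section{Zeros of odd index}\label{sec:odd}

\subsection{Positivity of the tail}
Define
\[
F_k(u,q):=(1+e^u)\Phi_k(e^u).
\]
This is a power series in $u$ and $q$, convergent for $|q|e^{|u|}<1$.

\begin{proposition}\label{prop:F}
For every $k\ge0$ we have $F_k(u,q)\succeq0$.
\end{proposition}

We first record an elementary inequality between $q$-binomial coefficients.

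\begin{lemma}\label{lem:binomial}
For $0\le r<m$ we have $\qb{2m-1}{r}\succeq q^{m-r}\qb{2m-1}{r-1}$.
\end{lemma}
\begin{proof}
By the $q$-binomial theorem, the coefficient of $z^r$ in $\prod_{|l|<m}(1+zq^l)$ is $q^{-r(2m-1-r)/2}\qb{2m-1}r$. The difference of the two sides is therefore a power of $q$ times the coefficient of $z^r$ in
\[
(1-z)\prod_{|l|<m}(1+zq^l)=(1-z^2)\prod_{l=1}^{m-1}\big(1+z^2+z(q^l+q^{-l})\big).
\]
This polynomial is a sum of powers of $q$ multiplied by terms $z^p(1-z^2)(1+z^2)^{m-1-p}$. The coefficient of $z^r$ in such a term is zero unless $r-p=2d$ for an integer $d\ge0$. In that case it is $\binom{m-1-p}d-\binom{m-1-p}{d-1}$, which is nonnegative because $2d\le m-1-p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
By (\ref{eq:Phi}), each coefficient of $F_k$ with respect to $q$ is a finite nonnegative combination of the functions $e^{nu}$, $n\in\mathbb Z$. This disposes of the even powers of $u$.

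For the odd powers, let $c\ge1$ be an integer and put
\[
D_c(w):=\frac{w\Theta(q^{c+1}w)-w^{-1}\Theta(q^{c+1}/w)}{w-w^{-1}}
=-\frac{\Theta(q^cw)-\Theta(q^c/w)}{q^c(w-w^{-1})},
\]
where the second equality is (\ref{eq:shift}). Taking $a=q^cw$, $b=q^c/w$ in (\ref{eq:SW}) and setting $m=n+c$, we obtain
\begin{equation}
\frac{D_c(w)}{P(w)}=\sum_{m=c}^\infty\qb{2m-1}{m-c}\frac{q^{m-c}}{(qw)_m(q/w)_m}.\label{eq:D}
\end{equation}
Let $w=e^u$. Since $P(w)=P(1/w)$, the two expressions for $D_c$ and (\ref{eq:D}) give
\begin{align*}
\frac{F_k(u,q)-F_k(-u,q)}{2\sinh u}&=\frac{D_{k+1}(w)-q^{k+2}D_{k+2}(w)}{P(w)}\\
&=\sum_{m=k+1}^\infty\frac{q^{m-k-1}}{(qw)_m(q/w)_m}\left(\qb{2m-1}{m-k-1}-q^{k+1}\qb{2m-1}{m-k-2}\right).
\end{align*}
By Lemma \ref{lem:binomial}, the last series has nonnegative coefficients in $q$ and $w^{\pm1}$. It is also invariant under $w\mapsto1/w$. Each of its coefficients with respect to $q$ is therefore a nonnegative combination of the functions $\cosh nu$. Multiplying by $\sinh u$ completes the proof.
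\end{proof}

We now change variables from $u$ to
\begin{equation}
s:=1-e^{-(2k+2)u}=2e^{-(k+1)u}\sinh(k+1)u,\label{eq:s}
\end{equation}
and we define
\[
G_k(s,q):=\frac{\sinh(k+1)u}{\sinh u}F_k(u,q).
\]
The first factor equals $\sum_{l=0}^k\cosh(k-2l)u$, and $u=-\log(1-s)/(2k+2)\succeq0$ as a series in $s$. So Proposition \ref{prop:F} and (\ref{eq:Phi}) give
\begin{equation}
G_k(s,q)\succeq G_k(0,q)=(2k+2)\Phi_k(1)\succeq\frac{2k+2}{(q)_\infty}.\label{eq:Gpos}
\end{equation}
The series $G_k$ converges for $|s|<1-|q|^{2k+2}$. Its coefficient of $s^2q^0$ is positive, because $F_k(u,0)=1+e^u$. Using $(1+e^u)(1-e^{-u})=2\sinh u$, we can rewrite (\ref{eq:Txi}) as
\begin{equation}
(-1)^kT(q^{-k}e^{-u})=\frac{q^Me^{(k+1)u}F_k(u,q)}{2\sinh u}=\frac{q^MG_k(s,q)}s.\label{eq:TG}
\end{equation}
It follows that $s_k:=1-\xi_k^{2k+2}$ satisfies
\begin{equation}
s_k=(-1)^{k+1}q^MG_k(s_k,q).\label{eq:fixed}
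\end{equation}

\begin{theorem}\label{thm:odd}
Let $k$ be odd and let $0<\beta\le2k+2$. Then
\[
1-\xi_k(q)^\beta\succeq\frac{\beta q^M}{(q)_\infty}.
\]
In particular, $a_k(n)<0$ for all $n\ge M$, while $a_k(n)=0$ for $0<n<M$.
\end{theorem}
\begin{proof}[Proof of Theorem \ref{thm:odd}]
The map $s\mapsto q^MG_k(s,q)$ is a contraction of $q\mathbb R[[q]]$ in the $q$-adic metric, and it preserves nonnegativity of coefficients. By (\ref{eq:fixed}) its fixed point is $s_k$. Iterating from $0$ shows that $s_k\succeq0$. Then (\ref{eq:Gpos}) gives $s_k\succeq(2k+2)q^M/(q)_\infty$. For $0<\delta\le1$ the binomial series gives $1-(1-s)^\delta\succeq\delta s$, and we take $\delta=\beta/(2k+2)$. The vanishing statement is (\ref{eq:first}).
\end{proof}

\subsection{Real zeros and radii of convergence}
For $k\ge1$ and $0<q<1$, let
\[
I_k:=(q^{-k+1},q^{-k}),\qquad\mu_k(q):=\min_{x\in I_k}|T(x;q)|.
\]
The function $j$ vanishes at the endpoints of $I_k$ and nowhere between them. By Lemma \ref{lem:half}, $\Theta$ is positive at the endpoints, and $|T|$ tends to infinity there, locally uniformly in $q$. Hence $\mu_k$ is well defined and continuous.

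\begin{proposition}\label{prop:real}
Let $k\ge1$.
\begin{itemize}
\item[(a)] The function $\mu_k$ is strictly increasing, and it equals $1$ at a unique point $\rho_k\in(0,1)$. Moreover $\rho_k<\rho_{k+1}$.
\item[(b)] We have $R_k\ge\rho_k$.
\item[(c)] If $k$ is odd and $0<q<\rho_k$, then $\Theta$ has exactly two zeros in $I_k$. They are simple, and they are the analytic continuations of $x_{k-1}$ and $x_k$ along the positive axis.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The interval $I_k$ corresponds to $0<s<1-q^{2k+2}$, and on it $|T|=q^MG_k(s,q)/s$. When $q$ decreases, this range of $s$ grows and the value at each fixed $s$ strictly decreases. So $\mu_k$ is strictly increasing, and it tends to $0$ with $q$. By (\ref{eq:Gpos}) we have $\mu_k(q)\ge q^M/(q)_\infty$, which tends to infinity as $q\to1$.

For $x\in I_k$ put $a=q^2/x$. From $j(x/q)=-(x/q)j(x)$, (\ref{eq:shift}) and Lemma \ref{lem:half},
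\[
\left|\frac{T(x/q)}{T(x)}\right|=\frac{a\Theta(qa)}{\Theta(a)}=\frac{1-\Theta(a)}{\Theta(a)}<1.
\]
Thus $\mu_{k+1}<\mu_k$, and so $\rho_k<\rho_{k+1}$.

(b) Let $0<r<\rho_k$, and choose $s_0\in(0,1-r^{2k+2})$ with $r^MG_k(s_0,r)\le s_0$. The iterates of (\ref{eq:fixed}) starting from $0$ are holomorphic and bounded by $s_0$ in $|q|<r$, and they converge coefficientwise to $s_k$. By Montel's theorem $s_k$ is holomorphic there and $|s_k|\le s_0<1$. Hence $\xi_k=(1-s_k)^{1/(2k+2)}$ is holomorphic there too.

(c) By (\ref{eq:T}) and (\ref{eq:TG}), the zeros of $\Theta$ in $I_k$ correspond, with multiplicity, to those of $q^MG_k(s,q)-s$. This function of $s$ is strictly convex, is positive near both endpoints, and is negative somewhere because $\mu_k(q)<1$. So it has exactly two zeros, which are simple and depend analytically on $q$. For small $q>0$ they are $x_{k-1}$ and $x_k$, by (\ref{eq:first}).
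\end{proof}

\begin{remark}
The two zeros in (c) meet at $q=\rho_k$, so $\rho_{2m-1}$ is the spectral value $\tilde q_m$. The behaviour of the real zeros is known from \cite{KS,K1}; we have included a proof because we need the description of $\tilde q_m$ in terms of $\mu_{2m-1}$.
\end{remark}

\begin{corollary}\label{cor:odd}
If $k$ is odd, then $R_k=\rho_k$, and $a_k(n)\sim-C_kn^{-3/2}\rho_k^{-n}$ for some $C_k>0$.
\end{corollary}
\begin{proof}
At $q=\rho_k$ the function $q^MG_k(s,q)/s$ attains its minimum value $1$ at an interior point $s_0<1$. So Proposition \ref{prop:schema} applies to (\ref{eq:fixed}). Since $|s_k|\le s_0$ on $|q|\le\rho_k$, the function $(1-s_k)^{1/(2k+2)}$ also has a square-root point at $\rho_k$ and no other singularity in that closed disc. Now apply Proposition \ref{prop:darboux}. The sign is given by Theorem \ref{thm:odd}.
\end{proof}

\section{Zeros of even index}\label{sec:even}

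In this section $k\ge2$ is even. By Proposition \ref{prop:real}(c), applied to $k+1$, the function $\xi_k$ continues analytically along $(0,\rho_{k+1})$. We show that its Taylor series does not converge that far.

\begin{theorem}\label{thm:even}
Let $k\ge2$ be even. Then
\begin{equation}
\rho_{k-1}<R_k<\rho_{k+1}.\label{eq:radius}
\end{equation}
There is an integer $L_k$ such that any $L_k$ consecutive coefficients $a_k(n)$ include both a positive one and a negative one.
\end{theorem}

\subsection{A path in the zero set}
We will join a real zero in $I_{k+1}$ to a real zero in $I_{k-1}$ by a path of zeros $(x,q)$ of $\Theta$ along which $|q|<\rho_{k+1}$. The parameter on the path is the variable $\kappa$ of Lemma \ref{lem:modular}. Let $\mathcal P$ be the simple arc consisting of
\begin{itemize}
\item the semicircle $\kappa=k+\frac32+\frac1{50}e^{i\phi}$, with $\phi$ going from $0$ to $\pi$;
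\item the real segment from $k+1.48$ to $k+0.52$;
\item the semicircle $\kappa=k+\frac12-\frac1{50}e^{i\phi}$, with $\phi$ going from $\pi$ to $0$.
\end{itemize}
On both semicircles $\cos\pi\kappa=\sin(\frac\pi{50}e^{i\phi})$. This number lies in the closed upper half-plane, and its modulus is between $\sin\frac\pi{50}$ and $\sinh\frac\pi{50}$. On the segment $\cos\pi\kappa$ is negative. Hence there is a branch $\lambda$ of $\log\cos\pi\kappa$ along $\mathcal P$ which is real at both endpoints and satisfies
\begin{equation}
0\le\im\lambda\le\pi,\qquad-2.77\le\re\lambda\le0.\label{eq:lambda}
\end{equation}
On the semicircles we have in addition $\re\lambda\le-2.76$.

\begin{proposition}\label{prop:path}
There is a function $t(\kappa)$, holomorphic near $\mathcal P$ and real for real $\kappa$ near the endpoints, such that $q=e^{-t}$ and $x=e^{t(\kappa-3/2)}$ satisfy
\[
\Theta(x;q)=0,\qquad|q|<\rho_{k+1}.
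\]
\end{proposition}
\begin{proof}
For $\kappa\in\mathcal P$ write $\kappa=re^{i\alpha}$, so that
\[
2.48\le r\le k+1.52,\qquad r|\sin\alpha|\le0.02,\qquad|\alpha|<0.01 .
\]
We look for $t$ in the form $t=\pi e^\sigma/\kappa$ with $|\sigma|\le0.6$. Put $\tau:=\re t$ and $\vartheta:=\arg t=\im\sigma-\alpha$.

We first bound $Y$. If $|z|<\log2$, then $e^{-z}$ lies in the closed disc with centre $1$ and radius $e^{|z|}-1<1$. Taking reciprocals gives $\re e^z\ge e^{-|z|}$. Therefore
\begin{equation}
\re(t\kappa)\ge\pi e^{-0.6}>1.72,\qquad r\tau\ge\pi e^{-0.61}>1.7,\qquad\re\frac1t\ge\frac r\pi e^{-0.61}>0.4 .\label{eq:three}
\end{equation}
Thus $|e^{-t(\kappa+1/2)}|<0.18$, and the denominator of $Y$ is within $0.18/0.82<0.22$ of $1$. The last inequality in (\ref{eq:three}) gives $|Q-1|<10^{-5}$. Since $-\log0.78<0.249$, we conclude that
\begin{equation}
|\log Y(t,\kappa)|<0.25 .\label{eq:Ybound}
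\end{equation}

Next we solve for $\sigma$. We have $h(t,\kappa)=\pi\kappa\sinh\sigma-\frac\sigma2+\frac12\log8\kappa$. Put $\Lambda:=\frac12\log8\kappa+\lambda$. The equation
\begin{equation}
h(t,\kappa)+\lambda+\log Y(t,\kappa)=0,\label{eq:logzero}
\end{equation}
which implies $\Theta(x;q)=0$ by Lemma \ref{lem:modular}, then takes the form
\begin{equation}
\sinh\sigma=\frac X{\pi\kappa},\qquad X:=\frac\sigma2-\Lambda-\log Y.\label{eq:sigma}
\end{equation}
By (\ref{eq:lambda}) and $\log8r>2.77$, we have $|\re\Lambda|\le\frac12\log8r$ and $|\im\Lambda|\le3.15$. The resulting bound for $|\Lambda|/(\pi r)$ decreases with $r$, and it is less than $0.45$ at $r=2.48$. Hence
\begin{equation}
\frac{|X|}{\pi r}<0.45+\frac{0.55}{2.48\pi}<0.53,\qquad|\im X|\le3.7 .\label{eq:X}
\end{equation}
On $|\sigma|=0.6$ we have $|\sinh\sigma-\sigma|<0.04$. By Rouch\'e's theorem, (\ref{eq:sigma}) has exactly one solution in $|\sigma|<0.6$, and this solution is simple. It is therefore holomorphic in $\kappa$. By uniqueness it is real when $\kappa$ and $\lambda$ are real.

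It remains to prove that $e^{-\tau}<\rho_{k+1}$. From (\ref{eq:sigma}) and (\ref{eq:X}),
\[
|\sin\im\sigma|\le|\im\sinh\sigma|\le\frac{3.7}{\pi r}+0.53|\sin\alpha|,
\]
and so
\[
|\sin\vartheta|\le\frac{3.7}{\pi r}+1.53|\sin\alpha|<\frac{1.21}r,\qquad
\frac{\pi^2\sin^2\vartheta}{2\tau}<\frac{4.3}r,
\]
where the second bound uses $r\tau>1.7$. We have $\re(1/t)=(1-\sin^2\vartheta)/\tau$ and $\tau\le|t|$. Taking real parts in (\ref{eq:logzero}) and using (\ref{eq:Ybound}), we find that
\begin{equation}
h(\tau,k+2)\ge\frac{\tau(k+2)^2-\re(t\kappa^2)}2-\frac{4.3}r-\re\lambda-0.25 .\label{eq:compare}
\end{equation}
We claim that the right-hand side is positive.

Since $|\tan\vartheta|<1$, we have
\[
\re(t\kappa^2)\le\tau r^2(1+2|\sin\alpha|)\le\tau(r^2+0.04r)\le\tau(k+2)^2 .
\]
So on the semicircles the right-hand side of (\ref{eq:compare}) is at least $2.76-4.3/2.48-0.25>0$.

On the segment write $\kappa=r=k+2-d$, where $\frac12<d<\frac32$. The first term in (\ref{eq:compare}) is
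\[
\tau\Big(rd+\frac{d^2}2\Big)\ge1.7d+\frac{0.85d^2}r .
\]
The quadratic $0.85d^2-1.2d+0.5$ has no real root, so $4.3-0.85d^2\le1.2(4-d)\le1.2r$. Also $-\re\lambda=-\log\cos\pi(d-1)\ge\frac12\pi^2(d-1)^2$. The right-hand side of (\ref{eq:compare}) is therefore at least
\[
1.7d+\frac{\pi^2}2(d-1)^2-1.45\ge0.25-\frac{1.7^2}{2\pi^2}>0.1 .
\]
This proves the claim.

Finally, $\cos\pi(k+2)=1$ and $Q(\tau,k+2)>1$, so $Y(\tau,k+2)>1$ by Lemma \ref{lem:half}. Lemma \ref{lem:modular} now gives $|T(e^{\tau(k+1/2)};e^{-\tau})|<1$. Hence $\mu_{k+1}(e^{-\tau})<1$, which means that $e^{-\tau}<\rho_{k+1}$.
\end{proof}

\subsection{The sign changes}

\begin{proof}[Proof of Theorem \ref{thm:even}]
The lower bound in (\ref{eq:radius}) follows from parts (a) and (b) of Proposition \ref{prop:real}.

We prove the upper bound. Suppose that $R_k\ge\rho_{k+1}$. Then $x_k$ and $x_{k+1}$ are both holomorphic in $0<|q|<\rho_{k+1}$, and for positive $q$ they are the two zeros in $I_{k+1}$. With $q$ and $x$ as in Proposition \ref{prop:path}, the product
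\[
\big(x-x_k(q)\big)\big(x-x_{k+1}(q)\big)
\]
is a holomorphic function of $\kappa$ near $\mathcal P$. For real $\kappa$ near the initial point $k+1.52$, the number $q$ is positive and $x=q^{-(\kappa-3/2)}$ is a zero in $I_{k+1}$. So the product vanishes identically. At the terminal point, however, $q$ is positive and $x=q^{-(k-1.02)}$ does not lie in $I_{k+1}$. This contradiction proves (\ref{eq:radius}).

We next show that the singularities of $\xi_k$ on $|q|=R_k$ are algebraic. Fix $r$ with $R_k<r<\rho_{k+1}$. Since $\mu_{k+1}(r)<1$, there is a $c\in(1,1/r)$ with $|T(r^{-k}c;r)|<1$. Because $\Phi_k$ has nonnegative coefficients, (\ref{eq:Txi}) gives
\[
\left|\frac{q^M\xi^{-k-1}\Phi_k(1/\xi)}{1-\xi}\right|\le|T(r^{-k}c;r)|<1\qquad(|\xi|=c,\ |q|\le r).
\]
So the function (\ref{eq:scaled}) has no zero on $|\xi|=c$ for $|q|\le r$. At $q=0$ it has $k+1$ zeros inside this circle. By the argument principle, its zeros inside the circle are the roots of a monic polynomial of degree $k+1$ whose coefficients are holomorphic in $|q|<r$. One root of this polynomial is $\xi_k$. Thus $\xi_k$ has finitely many singularities on $|q|=R_k$, and at each it has a convergent Puiseux expansion with nonnegative exponents. By Proposition \ref{prop:real}(c), the positive point $q=R_k$ is not one of them.

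Proposition \ref{prop:darboux} now gives
\[
a_k(n)=R_k^{-n}n^{-1-\gamma}\big(S(n)+o(1)\big),\qquad S(n)=\sum_lc_l\omega_l^n,
\]
where the sum is finite and nonempty, each $c_l\ne0$, and the $\omega_l$ are distinct points of the unit circle different from $1$. The terms are permuted by complex conjugation, so $S(n)$ is real. On any block of $L$ consecutive integers, the mean of $S$ is $O(1/L)$ and the mean of $S^2$ is $\sum|c_l|^2+O(1/L)$, uniformly in the position of the block. As $S$ is bounded, there is a $\delta>0$ such that for large $L$ the means of $\max(S,0)$ and of $\max(-S,0)$ both exceed $\delta$. Every block of this length that starts far enough out therefore contains coefficients of both signs. Increasing $L$ takes care of the remaining blocks.
\end{proof}

\section{The period of the sign changes}\label{sec:period}

For large $k$ we can identify the singularities in the last proof.

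\begin{theorem}\label{thm:period}
For all sufficiently large even $k$, the function $\xi_k$ has exactly two singularities on $|q|=R_k$. They are square-root points $R_ke^{\pm i\theta_k}$, and
\[
\theta_k\sim\pi/K^2\qquad(k\to\infty).
\]
Consequently, for each such $k$ there are $C_k>0$ and $\phi_k\in\mathbb R$ with
\[
a_k(n)=C_kn^{-3/2}R_k^{-n}\big(\cos(n\theta_k+\phi_k)+O_k(1/n)\big).
\]
\end{theorem}

The limiting problem is the inversion of
\[
f_0(v):=(1+e^{-\pi})e^{\pi v}\sin\pi v .
\]
This function has a nondegenerate critical point at $v=-\frac14$, with critical value $E_0<0$.

\begin{lemma}\label{lem:inverse}
There are $\epsilon,\eta>0$ with the following property. Let $f$ be holomorphic in $|v|<1$, with $f(0)=0$ and $|f-f_0|<\epsilon$. Then $f$ has a unique critical point near $-\frac14$, and its critical value $E$ satisfies $|E/E_0-1|<\frac12$. The solution $V(b)$ of
\[
f(V)=bE,\qquad V(0)=0,
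\]
is holomorphic on $\Delta:=\{|b|<e^\eta\}\setminus[1,e^\eta)$ and has a square-root point at $b=1$. If $f$ depends holomorphically on a parameter, then so do $E$, $V$ and the expansion at $b=1$.
\end{lemma}
\begin{proof}
For $f=f_0$ the function $y=-V$ solves
\[
y=b\,\frac{|E_0|}{1+e^{-\pi}}\,\frac{ye^{\pi y}}{\sin\pi y}.
\]
The last factor has positive Taylor coefficients, and hence so does $y(b)/b$. Proposition \ref{prop:schema} applies at $(y,b)=(\frac14,1)$. It shows that $|V|\le\frac14$ on $|b|\le1$, and that $V$ is regular on this closed disc except for a square-root point at $b=1$. Differentiating $f_0(V)=bE_0$ shows that $f_0'(V)\ne0$ at the regular points.

Now let $f$ be close to $f_0$. In a fixed neighbourhood of $-\frac14$ we can write $1-f/E=\chi^2$, where $\chi$ is a local coordinate close to the one for $f_0$. This gives the solution $\chi^{-1}(\sqrt{1-b})$ in a fixed slit disc about $b=1$. We cover the rest of $|b|\le1$ by finitely many discs on which the implicit function theorem gives a unique solution close to the one for $f_0$. For small $\epsilon$ these local solutions agree on overlaps, and their domains cover $\Delta$ for some fixed $\eta>0$. Each step is holomorphic in parameters.
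\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
All asymptotic notation in this proof refers to $k\to\infty$. Put $q=e^{-t}$, $\xi=e^{tv}$ and $\kappa=K+v$. By Lemma \ref{lem:modular},
\begin{equation}
-1/T(q^{-k}\xi)=e^{h(t,K)}f(v,t),\qquad f(v,t):=e^{tKv+tv^2/2}\sin(\pi v)\,Y(t,K+v).\label{eq:f}
\end{equation}
If $z=Kt$ stays in a small fixed disc about $\pi$, then $f(v,t)\to(1+e^{-z})e^{zv}\sin\pi v$, uniformly in $z$ and in $|v|<1$. So Lemma \ref{lem:inverse} applies to $f(\cdot,t)$ for large $k$ and $|Kt-\pi|<\eta'$, where $\eta'>0$ is fixed. It provides functions $E(t)$ and $V(b,t)$. Define
\[
g(t):=h(t,K)+\log(-E(t)).
\]
This function is real for real $t$, and the equation $T=-1$ becomes $f(v,t)=bE(t)$ with $b=-e^{-g(t)}$.

We first locate the points at which $b=1$. The function $\log(-E(t))$ is bounded for $|Kt-\pi|<\eta'$. Cauchy's estimates therefore give, uniformly for $|t-\pi/K|\le K^{-5/4}$,
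\[
g'(t)\sim K^2,\qquad g''(t)\sim-K^3/\pi .
\]
Also $g(\pi/K)=O(\log K)$. Hence $g$ is injective on this disc, and its inverse $\psi$ is defined on $|\zeta|\le\frac12K^{3/4}$, where it satisfies
\begin{equation}
\psi'(\zeta)\sim K^{-2},\qquad\psi''(\zeta)\sim K^{-3}/\pi,\qquad\psi(0)=\pi/K+O(K^{-2}\log K).\label{eq:psi}
\end{equation}
Thus $\re\psi(\zeta)$ is strictly increasing in $\re\zeta$. It is even and strictly concave in $\im\zeta$, and so it is strictly decreasing in $|\im\zeta|$. Write $\psi(\pm\pi i)=\tau_k\pm i\theta_k$. By (\ref{eq:psi}),
\[
\theta_k\sim\pi/K^2,\qquad\tau_k=\psi(0)+O(K^{-3}).
\]
Define a half-strip and a square by
\[
\Pi:=\{\re t\ge\tau_k,\ |\im t|\le\pi\},\qquad W:=\{|\re t-\pi/K|\le K^{-4/3},\ |\im t|\le K^{-4/3}\}.
\]
We will continue $\xi_k(e^{-t})$ from right to left along each horizontal line of $\Pi$.

Consider $t\in\Pi\cap W$ with $t\ne\tau_k\pm i\theta_k$, and put $\zeta=g(t)$. Then $\zeta=O(K^{2/3})$ and $t=\psi(\zeta)$. We cannot have $\re\zeta\le-\eta$, since that would give $\re t\le\psi(-\eta)<\tau_k$. Nor can we have both $\re\zeta\le0$ and $|\im\zeta|\ge\pi$, since the monotonicity of $\re\psi$ would then give $\re t<\tau_k$. It follows that $-e^{-\zeta}\in\Delta$. Therefore the solution
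\begin{equation}
v=V(-e^{-g(t)},t)\label{eq:local}
\end{equation}
is holomorphic at every point of $\Pi\cap W$ other than $\tau_k\pm i\theta_k$. At those two points $1+e^{-g}$ has simple zeros, so they are square-root points of (\ref{eq:local}).

Now consider the points of $\Pi$ outside the interior of $W$. For $0<r<e^{-1/K}$ put $B(r):=|T(r^{-k}e^{-1/K};r)|$. By (\ref{eq:TG}), $B$ is increasing. By (\ref{eq:f}), $B(e^{-\tau})\asymp e^{-g(\tau)}$ for real $\tau\in W$, because the corresponding value of $f$ tends to $f_0(-1/\pi)\ne0$. Hence
\begin{equation}
B(e^{-\tau})=O(1)\quad(\tau\ge\tau_k),\qquad B(e^{-\tau})=o(1)\quad(\tau\ge\pi/K+K^{-4/3}).\label{eq:B}
\end{equation}
Let $|q|=r\le e^{-\tau_k}$, $|u|=1/K$ and $w=e^u$. Expanding the logarithms and keeping only the terms with $l=1$, we have
\[
\log\frac{|(q/w;q)_\infty|}{(r/|w|;r)_\infty}=\sum_{l,m\ge1}\frac{|q^m/w|^l-\re\big((q^m/w)^l\big)}l\ge\frac12\Big(\frac r{1-r}-\frac r{|1-q|}\Big).
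\]
We use this for the first factor in (\ref{eq:Phi}), and we bound the other factor by its value at $r$ and $|w|$. We also have $F_k(\re u,r)\le F_k(1/K,r)$ by Proposition \ref{prop:F}, and $2|\sinh u|\ge\sinh(1/K)$. So (\ref{eq:TG}) yields
\begin{equation}
|T(q^{-k}e^{-u})|\le2B(r)\exp\Big(-\frac12\Big(\frac r{1-r}-\frac r{|1-q|}\Big)\Big).\label{eq:minor}
\end{equation}
If $\re t\ge\pi/K+K^{-4/3}$, this is $o(1)$ by (\ref{eq:B}). Otherwise $\re t\sim\pi/K$ and $K^{-4/3}\le|\im t|\le\pi$. The identity $|1-q|^2=(1-r)^2+4r\sin^2(\frac12\im t)$ then shows that the difference in the exponent is $\gg K^{1/3}$, so (\ref{eq:minor}) is again $o(1)$.

By Rouch\'e's theorem, at all these points the function $(1-e^{-u})\big(1+T(q^{-k}e^{-u})\big)$ has exactly one zero in $|u|<1/K$. This zero is simple, and so it is holomorphic in $q$. By the maximum principle it is $o(1/K)$. For small $|q|$ it equals $-\log\xi_k$, so it continues $\xi_k$ along each horizontal line until that line meets $W$. Where a line enters $W$ we have $v=-u/t=o(1)$. Since $f(\cdot,t)$ is injective on a fixed neighbourhood of $0$, the solution agrees there with (\ref{eq:local}). The line then stays in $W$ until it reaches $\re t=\tau_k$.

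We have continued $\xi_k$ along every radius of the closed disc $|q|\le e^{-\tau_k}$, and the only singularities are the square-root points $e^{-\tau_k\pm i\theta_k}$. Thus $R_k=e^{-\tau_k}$, and the formula for $a_k(n)$ follows from Proposition \ref{prop:darboux}.
\end{proof}

\section{Concluding remarks}

Sokal's theorem for $k=0$, together with Theorems \ref{thm:odd} and \ref{thm:even}, decides for every zero of the partial theta function whether its coefficients have a fixed sign. Theorem \ref{thm:period} is proved only for large even $k$. Example \ref{ex:two} suggests that there are exactly two dominant singularities for every even $k\ge2$, but we have not shown this. We also do not claim that the exponent $2k+2$ in Theorem \ref{thm:odd} is the largest possible. Since equation (\ref{eq:fixed}) has the shape of the equation for a family of enriched trees when $k$ is odd, it would be interesting to find objects counted by $-a_k(n)$, as Prellberg did for $a_0(n)$.

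\end{document}
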